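\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=violet,citecolor=violet]{hyperref}

\def\logGm{\mathbf G_{\log}}
\def\Jac{\operatorname{Jac}}
\def\Aut{\operatorname{Aut}}
\def\codim{\operatorname{codim}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{warning}[theorem]{Warning}

\title{Brill--Noether existence in the logarithmic torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rational curve admits maps to the logarithmic torus with any balanced collection of contact orders. We study the same problem for a general curve of genus $g$. We show that in large degree, apart from an explicit resonant case, nondegenerate unobstructed maps exist exactly when finitely many Brill--Noether numbers are nonnegative. This extends the Brill--Noether existence theorem to arbitrary toric targets with tangency along the boundary, and determines which sufficiently positive Severi varieties of a smooth toric surface dominate the moduli space of curves.
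\end{abstract}

\maketitle

\section{Introduction}

Every divisor of degree zero on $\mathbf P^1$ is principal, whereas on a curve of genus $g$ being principal costs $g$ conditions. One therefore expects a general curve to map to a torus of rank $r$, with prescribed zeroes and poles at $n$ moving points, when $n \geq rg$. This count can fail for two visible reasons. It must also hold for every quotient of the torus, and the automorphisms of a toric compactification force solutions to come in families. We show that little else can go wrong: \textit{in large degree, a general curve has a nondegenerate unobstructed map to a toric variety exactly when the expected dimension leaves room for the automorphisms of that variety and of each of its toric quotients.} The degree needs to be large only in terms of the target, and the genus is unrestricted. Theorem~\ref{thm:main} and Corollaries~\ref{cor:toric} and~\ref{cor:surface} are the precise statements. They exclude one explicit coincidence, which we call resonance and which never occurs on smooth surfaces. In the resonant case, and in small degree, we determine the largest possible genus only up to an additive constant (Theorem~\ref{thm:rough}).

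The question depends on the rays of a fan and not on its cones, so it belongs to the logarithmic torus $\logGm^r$. Ranganathan and Wise described the space of maps to this target in genus~$0$, where every balanced contact datum is realized on every curve~\cite{RW}. In higher genus the pointed curves that carry a map form a double ramification locus of rank $r$, which is usually studied through its virtual class~\cite{MR}. We ask when it has a component that is generically smooth over $\mathcal M_g$.

For $\mathbf P^r$ the answer is given by the Brill--Noether and Gieseker--Petri theorems~\cite[Chapter~V]{ACGH}. Cela and Lian raised the problem of extending Brill--Noether theory to toric varieties, and proved a dimension theorem for surfaces~\cite{CL1}. The closest precedent for our result is their existence theorem for the blowup of $\mathbf P^r$ along one linear space~\cite{CL2}, which completes work of Farkas~\cite{Far}. Lian has a similar theorem for quadrics~\cite{Lian}. Those existence theorems treat particular targets in all degrees. Ours needs large degree, but it applies to all toric targets and allows arbitrary contact orders.

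The proof degenerates to a chain of elliptic curves, as in~\cite{Wel}, and encodes the chain by a lattice walk, as in~\cite{CDPR}. Smoothing by a dimension count goes back to~\cite{EH}, the analysis of vector bundles on such chains to~\cite{Tei}, and the use of torsion points to~\cite{Pfl,JR}. The step that makes the result sharp is to place far too many markings at the ends of the chain, and to recover the surplus later on components whose nodes differ by torsion. The walk then meets its obstructions one at a time, and those that it cannot avoid turn out to be Demazure roots.

\section{Groundwork in the torus}

\subsection{Contact orders}

We work over $\mathbf C$. Let $N$ be a lattice of rank $r \geq 1$ with dual $M$, and let $T$ be the torus with characters $x^m$, $m \in M$. Fix a finite set $U$ of nonzero vectors of $N$ that spans $N_{\mathbf Q}$ and satisfies a linear relation with all coefficients positive. A \emph{contact datum} is a tuple $d = (d_u)_{u \in U}$ of positive integers with $\sum d_u u = 0$. We regard it as a multiset and list its elements as $v_1, \ldots, v_n$.

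Let $C$ be a smooth projective curve of genus $g$. A \emph{map of type $d$} consists of distinct points $p_1, \ldots, p_n \in C$ and a morphism $f : C \smallsetminus \{p_j\} \to T$ such that $f^\ast x^m$ has order $m(v_j)$ at $p_j$ for all $m$ and $j$. These are the logarithmic maps to $N \otimes \logGm$ with contact orders $v_j$. The map $f$ exists precisely when $(p_j)$ lies in the zero fiber of
\[
\alpha : C^n \to N \otimes \Jac(C), \qquad (p_j) \mapsto \textstyle\sum v_j \otimes p_j .
\]

\subsection{} \label{sec:E}
Let $E$ be the sheaf of $N_{\mathbf C}$-valued rational functions on $C$ that are regular away from the markings and have at most a simple pole at $p_j$, with residue proportional to $v_j$. It is a vector bundle of rank $r$ and degree $n$, and the coboundary map of
\[
0 \to N \otimes \mathcal O_C \to E \to \textstyle\bigoplus T_{p_j} C \to 0
\]
is the differential of $\alpha$. We call $f$ \emph{unobstructed} if $H^1(C,E) = 0$, or equivalently if $\alpha$ is smooth at $(p_j)$. Such a map follows every small deformation of $C$. Thus if one curve of genus $g$ has an unobstructed map of type $d$, so does the general curve.

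\subsection{Brill--Noether numbers}

A \emph{flat} is a subspace $F \subseteq N_{\mathbf Q}$ spanned by a subset of $U$, possibly the empty one. A \emph{root} of $F$ is a nonzero $m \in M$ vanishing on $F$, such that all $u \in U$ with $m(u) < 0$ satisfy $m(u) = -1$ and have the same image $\bar u_m$ in $N_{\mathbf Q}/F$. The number $R_F$ of roots is finite, because $U$ has a positive relation. Put
\[
n_F = \sum_{u \notin F} d_u, \qquad s_F = n_F - g \codim F, \qquad \rho_F = s_F - R_F .
\]
We call $\rho_F$ the \emph{Brill--Noether number} of $F$. It is zero for $F = N_{\mathbf Q}$.

A root of $F$ gives a vector field $x^m \bar u_m$ on the corresponding quotient torus. We call $f$ \emph{nondegenerate} if, for each flat $F$, the vector valued functions $f^\ast x^m \, \bar u_m$ attached to its roots are linearly independent modulo constants. If $U$ is the set of rays of $\mathbf P^r$, this means that the image lies in no hyperplane, and $\rho_0$ is the classical Brill--Noether number.

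\begin{proposition} \label{prop:necessary}
If there is an unobstructed map of type $d$ in genus $g$, then $s_F \geq 0$ for every flat $F$. If the map is also nondegenerate, then $\rho_F \geq 0$.
\end{proposition}
\begin{proof}
Put $\Delta_u = \sum_{v_j = u} p_j$ and $W = (N_{\mathbf Q}/F) \otimes \mathbf C$. Let $E_F$ be the sheaf of $W$-valued rational functions generated by $W \otimes \mathcal O_C$ and by the sheaves $\ell \otimes \mathcal O_C(\sum_{0 \neq \bar u \in \ell} \Delta_u)$, where $\ell$ runs over the lines in $W$. It has degree at most $n_F$ and receives a generically surjective map from $E$. Hence $H^1(E_F) = 0$ and $h^0(E_F) \leq s_F + \dim W$. The constants and the functions $f^\ast x^m \, \bar u_m$ are sections of $E_F$.
\end{proof}

\subsection{The existence theorems}

Our first converse to Proposition~\ref{prop:necessary} holds for all contact data, but loses an additive constant.

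\begin{theorem} \label{thm:rough}
There is a constant $c$, depending only on $N$ and $U$, such that a general curve of genus $g$ has a nondegenerate unobstructed map of type $d$ whenever $\rho_F \geq c$ for every proper flat $F$.
\end{theorem}

Call $(g,d)$ \emph{$c$-resonant} if there are flats $G_1 \subset G_1' \subseteq G_2 \subset G_2'$ with $\dim G_i'/G_i = 1$, all four having Brill--Noether number less than $c$, and there is a linear form on $N_{\mathbf Q}$ equal to $1$ on $U \cap (G_1' \smallsetminus G_1)$, to $-1$ on $U \cap (G_2' \smallsetminus G_2)$, and to $0$ on the rest of $U$. In particular, resonance requires at least two proper flats with $\rho_F < c$.

\begin{theorem} \label{thm:main}
There is a constant $c$, depending only on $N$ and $U$, with the following property. Suppose that $d_u \geq c$ for all $u \in U$ and that $(g,d)$ is not $c$-resonant. Then a general curve of genus $g$ has a nondegenerate unobstructed map of type $d$ if and only if $\rho_F \geq 0$ for every flat $F$.
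\end{theorem}

We prove slightly more. Fix a finite set $A \subset M$ containing $0$ and the roots of all flats. In both theorems, with $c$ allowed to depend on $A$, we construct maps for which the functions $f^\ast x^m$, $m \in A$, are linearly independent. This is an open condition, and it implies nondegeneracy.

\begin{warning}
The lower bound on the $d_u$ cannot be removed. On the blowup of $\mathbf P^2$ at a point, take the class of plane curves of degree $e$ passing once through the point, with $3e = 2g+5$ and $g$ large. Then $\rho_0 = 0$ and the other proper flats have large Brill--Noether number. A nondegenerate map would nevertheless give a net with classical Brill--Noether number $-1$.
\end{warning}

\section{Chains of elliptic curves}

\subsection{Walks} \label{sec:walks}

A \emph{basis} will mean a subset $B \subset U$ that is a basis of $N_{\mathbf Q}$. We write $b^\ast \in M_{\mathbf Q}$, $b \in B$, for the dual basis. The sum of a multiset $S$ of elements of $U$ is denoted $\sigma(S)$.

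A \emph{state} is a pair $(w,k) \in N \times \mathbf Z_{\geq 0}$. We allow three kinds of moves between states. Each has a \emph{content} $(S,h)$, recording the markings and the genus that it uses, and each replaces $w$ by $w + \sigma(S)$. We call $\sigma(S)$ its \emph{displacement}.

\begin{enumerate}
\item The \emph{rational move} with $u \in U$ has content $(\{u\},0)$ and fixes $k$. It is always permitted.

\item The \emph{elliptic move} with a basis $B$ has content $(B,1)$ and fixes $k$. Put $c_b = b^\ast(w)$. The move is permitted if
\begin{itemize}
\item[(E1)] the $r+2$ numbers $0$, $-1$, and $c_b$ for $b \in B$, are distinct, and
\item[(E2)] $c_b \neq k$ for every $b \in B$ such that $b^\ast \in M$.
\end{itemize}

\item The \emph{torsion move} with an ordered basis $B = (b_1, \ldots, b_r)$ has content $((r-1)B, r)$ and replaces $k \geq 1$ by $k-1$. Put $w_a = w + \sum_{a' < a} (\sigma(B) - b_{a'})$ and $c_{aj} = b_j^\ast(w_a)$. The move is permitted if, for each $1 \leq a \leq r$, we have $c_{aa} \neq 0$ and, modulo $c_{aa} \mathbf Z$,
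\begin{itemize}
\item[(T1)] the $r+1$ numbers $-1, c_{a1}, \ldots, c_{ar}$ are distinct, and
\item[(T2)] $k \not\equiv 0$, and neither $k$ nor $k-1$ is congruent to any $c_{aj}$ with $j \neq a$.
\end{itemize}
\end{enumerate}

A \emph{walk} begins with an \emph{initial multiset} $S$, having at least two elements, and a choice of $K \geq 0$ disjoint bases inside $S$. It starts at the state $(\sigma(S), K)$ and makes finitely many permitted moves. Its content is $(S,0)$ plus the contents of its moves. We say that $S$ \emph{separates} $A$ if it has a submultiset $S'$ such that the numbers $m(\sigma(S'))$, $m \in A$, are distinct.

\begin{proposition} \label{prop:smoothing}
Suppose that two walks end at $(w,0)$ and $(-w,0)$, that their contents add up to $(d,g)$, and that the first initial multiset separates $A$. Then a general curve of genus $g$ has an unobstructed map $f$ of type $d$ for which the $f^\ast x^m$, $m \in A$, are linearly independent.
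\end{proposition}
\begin{proof}
We first turn each walk into a chain of curves. It starts with a copy of $\mathbf P^1$ carrying an exit point $Q = \infty$ and general markings labelled by the initial multiset. Every later component has an entry $P$, glued to the previous exit, and an exit $Q$. A rational move contributes a $\mathbf P^1$ with one marking. The other components are copies of $Y = \mathbf C / \Lambda$, where $\Lambda = \mathbf Z[\sqrt{-1}]$, with $Q = 0$.

An elliptic move contributes one component. Choose $z \in \mathbf C \smallsetminus \Lambda_{\mathbf Q}$ and put
\[
P = z, \qquad p_b = -c_b z + b^\ast(\lambda) \quad (b \in B).
\]
Here $\lambda = 0$ unless $c_b = k$ for some $b$. In that case $b$ is unique by (E1), and (E2) lets us choose $\lambda \in N$ with $b^\ast(\lambda) \notin \mathbf Z$. The special points are distinct by (E1), and $p_b + kP \neq 0$ in $Y$ for every $b$.

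A torsion move contributes $r$ components. On the $a$-th we put $P = 1/c_{aa}$ and, for $j \neq a$, a marking $p_j = -c_{aj}/c_{aa}$ labelled $b_j$. The special points are distinct by (T1).

Consider an elliptic component, and let $w'$ be the sum of the labels of the markings that precede it in its chain. By construction,
\begin{equation} \label{eqn:balance}
w' \otimes P + \textstyle\sum v \otimes p = 0 \quad \text{in } N \otimes Y ,
\end{equation}
where the sum runs over the markings $p$ on the component and their labels $v$. Indeed, the left side lifts to $\lambda \in N$ for an elliptic move and to $b_a \in N$ for a torsion move. Gluing the last exits of the two chains, we obtain a stable pointed curve $C_0$ of compact type and genus $g$.

Next we smooth $C_0$. Over the moduli of curves of compact type, the Jacobians form an abelian scheme $\mathcal J$. The section $\sum v_j \otimes p_j$ of $N \otimes \mathcal J$ extends over this locus: one twists at the nodes to make the degree zero on each component (see~\cite{Hain}). Its zero locus $Z$ is locally defined by $rg$ equations, and $C_0 \in Z$ by~\eqref{eqn:balance}. On the stratum where all nodes of $C_0$ persist, $Z$ is defined by one equation~\eqref{eqn:balance} for each elliptic component. Each of these has codimension $r$, since $w'$ and the labels on the component span $N_{\mathbf Q}$. So $Z$ has codimension exactly $rg$ in the stratum. A component of $Z$ through $C_0$ along which some node persisted would meet the stratum in smaller codimension. Hence there is a family $\mathcal C$ over a disc with central fiber $C_0$, whose other fibers $C_\zeta$ are smooth and carry maps of type $d$.

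We now show that these maps are unobstructed for small $\zeta$. Call a marking \emph{active} if it lies on an elliptic component or belongs to one of the chosen bases in an initial multiset. A walk with $K$ chosen bases makes $K$ torsion moves, so there are exactly $rg$ active markings. Define a vector bundle $\mathcal E'$ on $\mathcal C$ as in Section~\ref{sec:E}, using only the active markings. Its restriction $E'$ to $C_\zeta$ is a subsheaf of $E$ of full rank with $\chi(E') = r$. It therefore suffices to prove that $h^0(E') \leq r$.

Give each node the value of $k$ at the corresponding state. The nodes inside a torsion move receive the value from before the move. Twisting by Cartier divisors supported on $C_0$, we find a line bundle $\mathcal T$ on $\mathcal C$ that is trivial away from $C_0$ and restricts to $\mathcal O(k_P P - k_Q Q)$ on each component, the term $k_P P$ being absent on the initial ones. We claim that, at every state of either walk, a section of $\mathcal E' \otimes \mathcal T$ over the chain built so far is zero if it vanishes at the current exit.

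On the initial component such a section is a function $\sum a_j v_j / (z - p_j)$, summed over the $rK$ active markings, that vanishes to order $K+1$ at infinity. This means that $\sum a_j p_j^i v_j = 0$ for $0 \leq i < K$. The matrix of this square linear system is invertible when the points of each basis coincide and different bases use different points, by Vandermonde's determinant. It is therefore invertible for general points, and the claim holds at the start.

For the inductive step, it is enough to see that the section is zero on the components contributed by the latest move. For a rational move it is a section of $N \otimes \mathcal O(kP - (k+1)Q)$, so it is zero. For an elliptic move it is a section of $\bigoplus_b \mathcal O(p_b + kP - (k+1)Q)$, which is a sum of nontrivial line bundles of degree zero. For a torsion move, the bundle splits over the $r$ components into line bundles indexed by $B$. After imposing vanishing at the exit, the $j$-th summand is $\mathcal O(kP - kQ)$ on the $j$-th component and $\mathcal O(p_j + kP - kQ)$ on the others. By (T2), the first of these has no nonzero section, and the nonzero sections of the second vanish at neither $P$ nor $Q$. So the $j$-th coordinate of our section is zero on the $j$-th component, and then on all $r$ of them. This proves the claim. It follows that evaluation at the node joining the two chains is injective on $H^0(C_0, \mathcal E' \otimes \mathcal T)$. Semicontinuity gives $h^0(E') \leq r$.

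Finally, after rescaling, $f^\ast x^m$ specializes on the first initial component to the function $\prod (z - p_j)^{m(v_j)}$, the product being taken over the markings there. If we put the markings of $S'$ at $0$ and the others at $1$, these functions have distinct orders at $0$ for $m \in A$. They are therefore linearly independent for general markings, and so are the $f^\ast x^m$ on $C_\zeta$ for small $\zeta$.
\end{proof}

\subsection{Packing and ordering}

We extend $s_F$ to contents by setting
\[
s_F(S,h) = \#\{u \in S : u \notin F\} - h \codim F .
\]
We need two classical facts. \emph{Edmonds' theorem}~\cite{Edm} says that $S$ contains $h$ disjoint bases if and only if $s_F(S,h) \geq 0$ for every flat $F$. The \emph{Steinitz lemma}~\cite{GS} says that a finite multiset of vectors, drawn from a fixed finite set, can be ordered so that its partial sums are bounded by a constant depending only on that set and on the total sum.

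\begin{proof}[Proof of Theorem~\ref{thm:rough}]
Otherwise there is a sequence of counterexamples $(g,d)$ along which $s_F \to \infty$ for every proper flat $F$. We may assume that each $d_u$ is constant or strictly increasing. The vectors $u$ of the second kind span $N_{\mathbf Q}$. Subtracting two terms of the sequence gives a positive relation among them, so their nonnegative integer combinations form a subgroup of finite index in $N$. Choose $\theta$ in this subgroup such that the $m(\theta)$, $m \in A$, are distinct, and the coordinates of $\theta$ in every basis are distinct and nonzero. Write $\pm\theta = \sigma(S^\pm)$, using only vectors of the second kind.

For a large integer $t$, start two walks with initial multisets $tS^+$ and $tS^-$, and with $K = 0$. Far along the sequence, Edmonds' theorem divides the rest of $d$ into $g$ bases and some single vectors. Order the corresponding elliptic and rational moves by the Steinitz lemma, and append them to the first walk. Their total displacement is zero, so $w$ stays within a distance of $t\theta$ that is independent of $t$, $g$ and $d$. If $t$ was chosen large enough then all these moves are permitted, and Proposition~\ref{prop:smoothing} gives a contradiction.
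\end{proof}

\section{Walls and roots} \label{sec:walls}

The preceding proof wastes the markings on the initial components. To avoid this we take $K$ large, at the price of having to cross the hyperplanes $b^\ast(w) = K$ that appear in (E2). In this section we determine what the crossings cost.

\subsection{Tight flats}

Suppose that the existence statement in Theorem~\ref{thm:main} has a counterexample $(g,d)$ for each $c = 1, 2, \ldots$. We fix such a sequence, and pass to subsequences freely. Along it, all $d_u$ tend to infinity and all $\rho_F$ are nonnegative. By Theorem~\ref{thm:rough}, the genus tends to infinity too. We may assume that each $s_F$ is constant or tends to infinity, and in the first case we call $F$ \emph{tight}.

The formula for $s_G$ makes sense for any subspace $G$. If $G^\circ$ is the largest flat in $G$, then $s_G = s_{G^\circ} + g \dim G/G^\circ \geq 0$. For any two flats we have
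\begin{equation} \label{eqn:submodular}
s_F + s_{F'} = s_{F + F'} + s_{F \cap F'} + \sum_{u \in (F+F') \smallsetminus (F \cup F')} d_u .
\end{equation}
If $F$ and $F'$ are tight then all three terms on the right are bounded. Therefore $F + F'$ and $F \cap F'$ are tight flats, and every element of $U \cap (F + F')$ lies in $F$ or in $F'$.

Fix a maximal chain $F_0 \subset \cdots \subset F_l = N_{\mathbf Q}$ of tight flats. Every tight flat contains $F_0$. Define \emph{layers} $U_0 = U \cap F_0$ and $U_i = U \cap (F_i \smallsetminus F_{i-1})$, and put $r_0 = \dim F_0$ and $r_i = \dim F_i / F_{i-1}$. A basis is \emph{adapted} if it has $r_i$ elements in $U_i$ for each $i$. Thus an adapted basis is obtained by choosing a basis of $F_0$ from $U_0$, and independently a basis of each $F_i/F_{i-1}$ from $U_i$. We call a move, or its content, \emph{regular} if it is an elliptic move with an adapted basis or a rational move with a vector in $U_0$.

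\begin{lemma} \label{lem:layers}
A tight flat $F$ either contains a given layer or is disjoint from it. If $B$ is adapted then $B \cap F$ is a basis of $F$. In particular, $s_F$ vanishes on regular contents.
\end{lemma}
\begin{proof}
For $i \geq 1$, the flat $(F \cap F_i) + F_{i-1}$ is tight, so it equals $F_{i-1}$ or $F_i$. In the first case $F \cap F_i = F \cap F_{i-1}$ and $F$ misses $U_i$. In the second, $F$ contains $U_i$ and $\dim (F \cap F_i) = \dim (F \cap F_{i-1}) + r_i$. Summing over $i$ gives $\dim F = |B \cap F|$.
\end{proof}

Let $V \subset M_{\mathbf Q}$ be the space of linear forms that vanish on the displacements of all regular moves. The next lemma is our only use of the hypothesis on resonance.

\begin{lemma} \label{lem:three}
A form $\nu \in V$ is constant on each layer. If $\nu \neq 0$ then it is nonzero on at least three elements of every adapted basis.
\end{lemma}
\begin{proof}
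By definition $\nu$ vanishes on $U_0$. For $i \geq 1$, the matroid defined by $U_i$ in $F_i/F_{i-1}$ is connected. Otherwise there would be flats $G$ and $G'$ strictly between $F_{i-1}$ and $F_i$, with sum $F_i$ and intersection $F_{i-1}$, that cover $U_i$. These would be tight by~\eqref{eqn:submodular}, contradicting the maximality of the chain. Any two elements of $U_i$ therefore lie in a circuit, so one can be exchanged for the other in some adapted basis. Hence $\nu$ is constant on $U_i$.

The values of $\nu$ on an adapted basis add up to zero. If exactly two are nonzero, then $\nu$ takes opposite values on two layers of rank one and vanishes on the others. This makes $(g,d)$ $c$-resonant for all large $c$, which we have excluded.
\end{proof}

\subsection{Hard and soft walls}

A \emph{wall} is an element $\mu$ of the dual of an adapted basis. Two linear forms are \emph{parallel} if their difference lies in $V$. A wall $\mu$ is \emph{soft} if $\mu(u) > 0$ for some $u \in U_0$, or if $\mu(\sigma(B))$ is positive and different from $1$ for some adapted basis $B$. We call the corresponding regular move a \emph{witness}. Other walls are \emph{hard}. Parallel walls are either both soft or both hard.

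For each hard wall $\mu$, fix an adapted basis $B_\mu$ and $v_\mu \in B_\mu$ with $\mu = v_\mu^\ast$. Let $U_\mu^+$ be the set of $u \in U$ with $\mu(u) > 0$.

\begin{lemma} \label{lem:hard}
Let $\mu$ be a hard wall, with $v_\mu \in U_i$. Then $i \geq 1$, and every $u \in U_\mu^+$ satisfies $u \equiv v_\mu \pmod{F_{i-1}}$ and $\mu(u) = 1$. No other wall is parallel to $\mu$.
\end{lemma}
\begin{proof}
Since $\mu$ is hard, $U_\mu^+$ misses $U_0$. Let $u \in U_\mu^+ \cap U_j$, and expand $u$ modulo $F_{j-1}$ in terms of $B_\mu \cap U_j$. Any $b$ with nonzero coefficient can be replaced by $u$, giving an adapted basis $B$ with $\mu(\sigma(B)) = 1 + \mu(u) - \mu(b)$. Hardness forces $b = v_\mu$ and $\mu(u) = 1$. As $\mu$ vanishes on $F_{i-1}$, this proves the first assertion.

Suppose that $\mu'$ is a wall with $\nu = \mu' - \mu \in V$. Then $\mu'$ is hard, say with $v_{\mu'} \in U_{i'}$. Let $\nu_j$ be the value of $\nu$ on $U_j$, for $j \geq 1$. If $j \neq i'$ then $\mu' \leq 0$ on $U_j$, and evaluating on $B_\mu \cap U_j$ gives $\nu_j \leq 0$. Symmetrically, $\nu_j \geq 0$ if $j \neq i$. So $\nu$ vanishes outside $U_i \cup U_{i'}$. If $i = i'$ then $\nu = 0$, because $\sum r_j \nu_j = 0$. If $i \neq i'$ then $\nu_i = \mu'(v_\mu) - 1 < 0$. Hence $\mu = -\nu_i > 0$ on $B_{\mu'} \cap U_i$, and the first assertion gives $r_i = 1$. By symmetry $r_{i'} = 1$, contradicting Lemma~\ref{lem:three}.
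\end{proof}

\subsection{Tolls}

A \emph{root wall} is a hard wall $\mu$ that lies in $M$. Let $J_\mu$ be the set of $b \in B_\mu$ that occur in the expansion of $u - v_\mu$ for some $u \in U_\mu^+$. Let $F$ be tight. Since $F$ is spanned by $B_\mu \cap F$, Lemma~\ref{lem:hard} shows that $-\mu$ is a root of $F$ whenever $v_\mu \notin F$ and $J_\mu \subset F$. On the other hand, if $v_\mu \in F$ then $U_\mu^+ \subset F$ by Lemma~\ref{lem:layers}, and so $J_\mu \subset F$. Counting root walls, we obtain
\begin{equation} \label{eqn:count}
\#\{\mu : v_\mu \notin F\} - \#\{\mu : J_\mu \not\subset F\} \leq R_F \leq s_F .
\end{equation}

We assign to each root wall a move, called its \emph{toll}. If $J_\mu$ is empty, the toll is the rational move with $v_\mu$. Otherwise we choose $b_\mu \in J_\mu$ and $u \in U_\mu^+$ with $b_\mu^\ast(u - v_\mu) \neq 0$. The toll is then the elliptic move with the \emph{toll basis} $(B_\mu \smallsetminus \{b_\mu\}) \cup \{u\}$. In either case $\mu$ is positive on the displacement of the toll.

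\begin{lemma} \label{lem:tolls}
The $b_\mu$ can be chosen so that, for every tight flat $F$, the value of $s_F$ on the total content of the tolls is at most $s_F(d,g)$.
\end{lemma}
\begin{proof}
We follow Rado's proof of Hall's theorem. For tight $F$, put
\[
\delta(F) = \#\{\mu : v_\mu \notin F\} - s_F(d,g), \qquad \phi(F) = \#\{\mu : J_\mu \not\subset F\} .
\]
Then $\phi \geq \delta$ by~\eqref{eqn:count}, and $\delta(F) + \delta(F') = \delta(F + F') + \delta(F \cap F')$ by~\eqref{eqn:submodular}. Shrink the nonempty sets $J_\mu$ as far as possible while keeping them nonempty and preserving $\phi \geq \delta$. Suppose that some $J_\mu$ still contains distinct elements $b$ and $b'$. Since neither can be deleted, there are tight flats $F$ and $F'$ on which $\phi = \delta$, with $J_\mu \smallsetminus F = \{b\}$ and $J_\mu \smallsetminus F' = \{b'\}$. Every root wall contributes at least as much to $\phi(F) + \phi(F')$ as to $\phi(F + F') + \phi(F \cap F')$, and $\mu$ contributes strictly more. This contradicts $\phi \geq \delta$.

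Each nonempty $J_\mu$ has therefore shrunk to a single element, which we take as $b_\mu$. As $u$ and $v_\mu$ lie in the same layer, the value of $s_F$ on the tolls is $\#\{\mu : v_\mu \notin F\} - \phi(F)$. This is at most $s_F(d,g)$.
\end{proof}

We fix the tolls accordingly.

\begin{lemma} \label{lem:generic}
Let $B$ be an adapted basis or a toll basis, and let $a$ and $a'$ denote distinct elements of $B$. Then neither $a^\ast$ nor $a^\ast - a'^\ast$ lies in $V$. If $B$ is the toll basis of $\mu$, then $a^\ast$ is not parallel to $\mu$.
\end{lemma}
\begin{proof}
For adapted bases this follows from Lemma~\ref{lem:three}. Let $B = (B_\mu \smallsetminus \{b_\mu\}) \cup \{u\}$. In the dual of $B$ we have $\mu = u^\ast + v_\mu^\ast$. Suppose that one of the forms $a^\ast$, $a^\ast - a'^\ast$, $a^\ast - \mu$ lies in $V$, and call it $\nu$. Then $\nu(u) = \nu(v_\mu)$, which forces the elements $a$, $a'$ occurring in $\nu$ to differ from $u$ and $v_\mu$. The nonzero values of $\nu$ on $B_\mu \smallsetminus \{b_\mu\}$ are therefore a single $1$, or a $1$ and a $-1$. Since $\nu(\sigma(B_\mu)) = 0$, it follows that $\nu$ is nonzero on exactly two elements of $B_\mu$. This contradicts Lemma~\ref{lem:three}.
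\end{proof}

\section{General curves in the logarithmic torus}

We keep the sequence of Section~\ref{sec:walls}, and construct the walks that contradict its existence.

\subsection{The regular part} \label{sec:regular}

Subtract the contents of the tolls from $(d,g)$. By Lemma~\ref{lem:tolls}, far along the sequence all $s_F$ remain nonnegative. Edmonds' theorem therefore writes what is left as a sum of contents of elliptic and rational moves. Each summand has $s_{F_i} \geq 0$ for all $i$, with equality throughout only if it is regular. So the number of irregular summands is bounded, and we may assume that their sum $(S_\ast, h_\ast)$ is constant along the sequence. Note that $S_\ast$ contains $h_\ast$ disjoint bases.

Let $\Xi$ be the sum of the regular summands. Its displacement is constant along the sequence, and $s_F(\Xi) = 0$ for tight $F$. Its multiplicities, its genus and its other numbers $s_F$ tend to infinity. Applying Edmonds' theorem again, we obtain:
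\begin{enumerate}
\item[$(\ast)$] If $\Xi_0$ is any fixed sum of regular contents, then far enough along the sequence $\Xi - \Xi_0$ is also a sum of regular contents.
\end{enumerate}
Take $\Xi_0$ to be one term of the sequence $\Xi$, plus one copy of each regular content. Then $(\ast)$ produces a collection of regular moves, including each at least once, with total displacement zero. The displacements of finite sequences of regular moves therefore form a group $N_0$. It spans the annihilator of $V$.

\subsection{} Fix an adapted basis $(b_1, \ldots, b_r)$, and write $\theta_j = b_j^\ast(\theta)$. We choose $\theta \in N_0$ with the following two properties.
\begin{itemize}
\item[(G1)] Let $\nu$ be an element of the dual of some basis, or a difference of two such elements. If $\nu \notin V$ then $\nu(\theta) \neq 0$.
\item[(G2)] We have $\theta_j - \theta_{j'} \notin \theta_a \mathbf Z$ for all $a$ and all $j \neq j'$.
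\end{itemize}
This is possible because no form $b_j^\ast - b_{j'}^\ast - q\, b_a^\ast$ with $q \in \mathbf Z$ lies in $V$. For $q = 0$ this is Lemma~\ref{lem:generic}, and for $q \neq 0$ the form is nonzero on $b_1 + \cdots + b_r$. We are thus avoiding a family of hyperplanes in $N_0 \otimes \mathbf R$ that is locally finite on the nonempty open set where all $\theta_a \neq 0$. Both properties also hold for $-\theta$, and no wall vanishes on $\theta$.

\begin{proposition} \label{prop:cap}
There is $\epsilon \in N$ such that, for every sufficiently large integer $t$, there is a walk ending at $(t\theta + \epsilon, 0)$ whose initial multiset separates $A$, and whose content is the sum of
\begin{enumerate}
\item $(S_\ast, h_\ast)$,
\item the contents of the tolls of the root walls with $\mu(\theta) > 0$, and
\item regular contents.
\end{enumerate}
The same holds with $-\theta$ in place of $\theta$ and zero in place of $(S_\ast, h_\ast)$.
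\end{proposition}
\begin{proof}
The two cases have the same proof. Choose a sequence $\Pi$ of regular moves with displacement $\theta$, which we call a \emph{period}. By adding collections with displacement zero, we arrange that the number $h$ of its elliptic moves exceeds $|\mu(\theta)|$ for every wall $\mu$. For a large integer $e$, let the initial multiset consist of $S_\ast$ and $e$ copies of the vectors used in $\Pi$. It contains $K = h_\ast + eh$ disjoint bases. It contains $e$ copies of an adapted basis, so it separates $A$ when $e$ is large.

We first keep $k = K$, and use only regular moves and tolls, each toll at most once. Choose $L > 0$, independent of $e$, such that every wall changes by less than $L/2$ between the start of a period and any later point in it, and such that $|\mu(w) - \mu'(w)| < L/2$ throughout whenever $\mu$ and $\mu'$ are parallel walls. The second requirement can be met because regular moves do not affect $\mu - \mu'$.

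Pick one representative $\mu$ from each parallel class of walls with $\mu(\theta) > 0$. The walk repeats $\Pi$, but the first time that a period ends with $\mu(w) \geq K - L$, we insert the following \emph{crossing}.
\begin{itemize}
\item If $\mu$ is soft, repeat a witness until $\mu(w) > K + L$.
\item If $\mu$ is hard and $\mu \notin M$, repeat the elliptic move with $B_\mu$ until $\mu(w) > K + L$.
\item If $\mu$ is a root wall, repeat the elliptic move with $B_\mu$ as long as $\mu(w) < K$. Then make the toll, and resume the elliptic move with $B_\mu$ until $\mu(w) > K + L$.
\end{itemize}
The total length of the crossings is bounded independently of $e$. Let $t \geq e$ denote the number of completed periods, counting the $e$ in the initial multiset. Then
\begin{equation} \label{eqn:ray}
w = t\theta + O(1),
\end{equation}
uniformly in $e$ and $t$. We check that all moves are permitted when $e$ is large.

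Condition (E1) follows from~\eqref{eqn:ray}, (G1) and Lemma~\ref{lem:generic}. For (E2), observe that a wall with $\mu(\theta) < 0$ stays negative on $w$. For a representative $\mu$ we have
\[
\mu(w) - K = (t - t_\mu)\, \mu(\theta) + O(1), \qquad t_\mu = eh / \mu(\theta) .
\]
As $e$ grows, so does $t_\mu - e$, by the choice of $h$. So does $|t_\mu - t_{\mu'}|$ for distinct representatives, by (G1). The crossings therefore occur at widely separated times $t_\mu + O(1)$, and near $t_\mu$ the walk consists only of periods and the crossing of $\mu$. It follows that this crossing begins with $\mu(w) < K$, that every earlier period begins with $\mu(w) < K - L$, and that every later period begins with $\mu(w) > K + L$. By the choice of $L$, no wall parallel to $\mu$ takes the value $K$ during a period. Thus (E2) holds in all periods.

During the crossing of $\mu$ we have $\mu(w) = K + O(1)$. If an element $a^\ast$ of a dual basis is not parallel to $\mu$, then
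\[
a^\ast(w) - K = t\,(a^\ast - \mu)(\theta) + O(1)
\]
is nonzero by (G1). So only the elements parallel to $\mu$ matter. The dual of a witness basis $B$ contains none, because $a^\ast(\sigma(B)) = 1 \neq \mu(\sigma(B))$. The dual of the toll basis of $\mu$ contains none, by Lemma~\ref{lem:generic}. If $\mu$ is hard, the dual of $B_\mu$ contains only $\mu$ itself, by Lemma~\ref{lem:hard}. When $\mu \notin M$ it is exempt from (E2). When $\mu \in M$, each move with $B_\mu$ raises the integer $\mu(w)$ by one, so at $\mu(w) = K$ we make the toll instead. Thus (E2) holds in all crossings.

Now fix $e$, and hence $K$. Continue past the last crossing until $t$ periods are complete, and then make $K$ torsion moves with $(b_1, \ldots, b_r)$. In each of them $c_{aj} = t\theta_j + O(1)$ as $t \to \infty$. Hence $c_{aj}/c_{aa} \to \theta_j/\theta_a$, and these $r$ limits are distinct modulo $\mathbf Z$ by (G2). The ratios $1/c_{aa}$ and $k/c_{aa}$ are nonzero and tend to zero. So (T1) and (T2) hold for large $t$. The walk ends at $(t\theta + \epsilon, 0)$ with $\epsilon$ independent of $t$.

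It remains to identify the content. Pair each of the $K$ initial bases $B'$ with a torsion move. If $B = \{b_1, \ldots, b_r\}$, the pair has content
\[
(B', 0) + ((r-1)B, r) = (B', 1) + (r-1)(B,1) .
\]
The initial multiset and the torsion moves therefore contribute $(S_\ast, h_\ast)$ and regular contents. Every other move is regular or is one of the stated tolls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Proposition~\ref{prop:necessary}. If sufficiency fails for every $c$, we have a sequence of counterexamples as above. Take the two walks of Proposition~\ref{prop:cap}, ending at $(t\theta + \epsilon^+, 0)$ and $(-t\theta + \epsilon^-, 0)$. Together they use $(S_\ast, h_\ast)$, every toll exactly once, and regular contents. By $(\ast)$, for fixed $t$ and far enough along the sequence, what remains of $(d,g)$ is a sum of regular contents. Its displacement is $-\epsilon^+ - \epsilon^-$, since $\sigma(d) = 0$.

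Order these regular moves by the Steinitz lemma and append them to the first walk. During them $k = 0$, and $w$ stays within a distance of $t\theta$ that is independent of $t$, $g$ and $d$. By (G1) and Lemma~\ref{lem:generic}, they are all permitted if $t$ was chosen large enough. The two walks now end at opposite vectors and have total content $(d,g)$. Proposition~\ref{prop:smoothing} gives a contradiction.
\end{proof}

\section{Maps to toric varieties}

Let $X$ be a smooth projective toric variety, let $U$ be the set of primitive generators of its rays, and let $D_u$ be the boundary divisors. A curve class $\beta$ with all $\beta \cdot D_u > 0$ gives a contact datum $d_u = \beta \cdot D_u$. A map of type $d$ extends to a map $f : C \to X$ of class $\beta$ transverse to the boundary, and $E = f^\ast T_X$. The roots of the flat $0$ are the Demazure roots of $X$~\cite{Dem}, so
\[
\rho_0 = -K_X \cdot \beta + r(1-g) - \dim \Aut(X) .
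\]
The definition of nondegeneracy applies to any map $C \to X$ whose image meets $T$, and we include the latter condition in it.

\begin{corollary} \label{cor:toric}
There is a constant $c$, depending only on $X$, with the following property. Suppose that $\beta \cdot D_u \geq c$ for all $u$ and that $(g,d)$ is not $c$-resonant. Then a general curve of genus $g$ has a nondegenerate map $f$ to $X$ of class $\beta$ with $H^1(f^\ast T_X) = 0$ if and only if $\rho_F \geq 0$ for every flat $F$.
\end{corollary}
\begin{proof}
Existence is Theorem~\ref{thm:main}. For the converse, $f$ need not be transverse to the boundary. However, $f^\ast T_X$ is generated by $N \otimes \mathcal O_C$ and the sheaves $u \otimes \mathcal O_C(f^\ast D_u)$, so the proof of Proposition~\ref{prop:necessary} applies with $\Delta_u = f^\ast D_u$.
\end{proof}

On a surface, we can dispense with resonance, nondegeneracy and obstructions altogether.

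\begin{corollary} \label{cor:surface}
Let $X$ be a smooth projective toric surface. There is a constant $c$ such that, if $\beta \cdot D_u \geq c$ for all $u$, then a general curve of genus $g$ is birational to a curve of class $\beta$ on $X$ if and only if
\[
-K_X \cdot \beta \geq 2g - 2 + \dim \Aut(X) \qquad \text{and} \qquad \sum_{u' \notin \mathbf Q u} \beta \cdot D_{u'} \geq g + R_{\mathbf Q u} \quad \text{for all } u \in U .
\]
\end{corollary}
\begin{proof}
The inequalities say that all $\rho_F$ are nonnegative. Resonance would require a ray $u$ and a linear form $\nu$ equal to $1$ on $U \cap \mathbf Q u$ and to $-1$ on the rest of $U$. Then $-u \notin U$. By smoothness $-u = a'u' + a''u''$, with $a'$ and $a''$ positive integers and $u', u'' \in U \smallsetminus \mathbf Q u$. Applying $\nu$ gives $a' + a'' = 1$, which is impossible.

We use two facts from~\cite[Theorem~1.2 and the proof of Proposition~2.4]{CL1}. Let $C$ be general, and consider a component of the space of maps $C \to X$. If the image of its general member has anticanonical degree at least $4$, then the component is generically smooth of the expected dimension. If that degree is at least $5$, then the general member is birational onto its image.

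Suppose that $C$ has a birational map of class $\beta$. By the first fact we may take it to be unobstructed. The curves in $T$ on which the $x^m$, $m \in A$, are linearly dependent have bounded degree, so for large $c$ the map is nondegenerate. Corollary~\ref{cor:toric} gives the inequalities.

Conversely, the integral curves that meet $T$ and have anticanonical degree at most $4$ lie in finitely many linear systems. Choose $A$ so large that the $x^m$, $m \in A$, are dependent on all of them. If the inequalities hold, Theorem~\ref{thm:main} gives a component whose general member has none of these curves as its image. That member is birational by the second fact.
\end{proof}

\subsection{} We close by comparing these statements with the known ones. For the blowup of $\mathbf P^r$ along a linear space, \cite[Theorem~1.0.4]{CL2} has three inequalities. Two are $\rho_0 \geq 0$ and $\rho_F \geq 0$, where $F$ is the flat defining the projection from the center. The third is the classical Brill--Noether inequality, which follows from the first when the degree on the exceptional divisor is large.

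For a target not covered there, blow up $\mathbf P^3$ along two skew lines. The rays are $e_0, e_1, e_2, e_3$, with sum zero, and $\pm y$, where $y = e_1 + e_2 = -e_0 - e_3$. There is no resonance. Indeed, the linear form in its definition would vanish on $\pm y$, and so would take opposite nonzero values on $e_1, e_2$ or on $e_0, e_3$. But then $y$ would lie in $G_2' \smallsetminus G_2$. Consider space curves of degree $e$ meeting the two lines $k_1$ and $k_2$ times, with all $k_i$ and $e - k_i$ large. By Corollary~\ref{cor:toric}, a general curve of genus $g$ has a nondegenerate unobstructed map in this class exactly when
\[
4e - k_1 - k_2 \geq 3g + 4, \qquad 2(e - k_1) \geq g + 2, \qquad 2(e - k_2) \geq g + 2 ,
\]
since these three inequalities imply those for the other flats.

In general, $n_F / \codim F$ is the slope with respect to $\beta$ of a quotient of $T_X$, and these are the quotients that test the stability of $T_X$ in~\cite{HNS}. By Proposition~\ref{prop:necessary} and Theorem~\ref{thm:rough}, the largest genus of an unobstructed map of class $\beta$ that meets $T$ is the least of these slopes, up to an error depending only on $X$. Theorem~\ref{thm:main} identifies the error outside the resonant case. We do not know whether its criterion remains valid in that case, and our argument does not give an explicit value of $c$.

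\end{document}
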